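\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\h{\mathcal{H}}
\def\K{\mathcal{K}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\M{\mathcal{M}}
\def\N{\mathcal{N}}
\def\Q{\mathcal{Q}}
\def\Z{\mathcal{Z}}
\def\U{\mathcal{U}}
\def\PP{\mathcal{P}}
\def\fA{\mathfrak{A}}
\def\noi{\noindent}
\newcommand{\PI}[2]{\langle #1 , #2 \rangle}
\DeclareMathOperator{\Der}{Der}

\begin{document}

\title{Smoothness of unitary orbits and injectivity\\ of von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

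\begin{abstract}
\noi Let $\U$ be the unitary group of a Hilbert space, and let $\U_\M$ be the unitary group of a von Neumann algebra $\M$ acting on that space. The unitary orbit of any operator or representation is a coset space of the form $\U/\U_\M$. We prove that this space has a Banach manifold structure of class $C^2$, compatible with the quotient topology and with the action of $\U$, if and only if $\M$ is injective. We assume neither that the quotient map is a submersion nor that the isotropy algebra has a closed supplement. In particular, the quotient of a Banach-Lie group by a Lie subgroup need not be a smooth homogeneous space. For a semifinite von Neumann subalgebra $\M$ of an arbitrary unital $C^*$-algebra $\A$, such a structure on $\U_\A/\U_\M$ exists exactly when $\M$ is the range of a conditional expectation. As applications, the orbit of a representation on a separable Hilbert space is a quasi submanifold of the space of bounded linear maps if and only if the representation generates an injective algebra, and a unital $C^*$-algebra whose second cohomology vanishes for all dual bimodules is nuclear.
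\end{abstract}

\section{Introduction}

Let $\A$ be a unital $C^*$-algebra, the main example being the algebra $B(\h)$ of bounded operators on a complex Hilbert space $\h$. With the norm topology, the unitary group $\U_\A$ is a real Banach-Lie group, whose Lie algebra is the space $\A_{sh}$ of skew-hermitian elements. We write $\U$ when $\A=B(\h)$. If $\U_\A$ acts by conjugation on an operator, a family of projections or a representation, then the isotropy group is the unitary group of a $C^*$-subalgebra $\B$, and the orbit is identified with the coset space
\[ \U_\A/\U_\B . \]
Connections, Finsler metrics and geodesics on such spaces have been studied extensively (see e.g. \cite{ACS, AR, CG, DMR}). This work begins with the construction of charts. The classical construction needs a closed supplement of $\B_{sh}$ in $\A_{sh}$, which in practice is provided by a conditional expectation.

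We ask whether the orbit is a manifold when no supplement is given. Call $\U_\A/\U_\B$ \textit{smoothable} if it has a Banach manifold structure of class $C^2$, compatible with the quotient topology, for which the left action of $\U_\A$ is of class $C^2$. Our main result, in the case of $B(\h)$, is the following:
\begin{quote}
\textit{For a von Neumann algebra $\M\subseteq B(\h)$, the space $\U/\U_\M$ is smoothable if and only if $\M$ is injective.}
\end{quote}

The lack of a supplement is not by itself an obstruction to smoothness. Chiumiento and Di Iorio y Lucero \cite{CD} showed that the orbit of a pinching operator on the ideal $\mathfrak{K}$ of compact operators is always a quasi submanifold, although its tangent spaces are usually not complemented in the ambient space. Their paper is our starting point. On the side of the isotropy, Gl\"ockner and Neeb \cite{GN} proved that the quotient of a Banach-Lie group by any \textit{normal} Lie subgroup is a Banach-Lie group. Here a Lie subgroup is a closed subgroup which is a Banach-Lie group in the induced topology. For instance, $\U/\U_\B$ is smoothable for the uncomplemented algebra $\B=\CC 1+\mathfrak{K}$. This leaves the question of whether a supplement is superfluous for every Lie subgroup; see the surveys \cite{Gl, Ne} for this circle of problems. Our theorem gives a negative answer. We know of no earlier counterexample.

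The closest earlier result is due to Andruchow, Corach and Stojanoff \cite{ACS}, who characterized injectivity and nuclearity by the existence of \textit{reductive} homogeneous structures on orbits of representations (see also \cite{CG}). A reductive structure includes an invariant supplement as part of the data. There is also a literature on supplements of von Neumann algebras. Haagerup and Pisier \cite{HP} proved that free group factors are not complemented in $B(\h)$. The range of a completely bounded projection on $B(\h)$, if it is a von Neumann subalgebra, is injective \cite{CS, Pi}, and Christensen \cite{Ch2} treated bounded projections onto factors with property $\Gamma$. Results of this kind exclude the classical charts, but they do not exclude other smooth structures. Our argument does not use them.

The paper is arranged as follows.

Section 2 collects the background. In Section 3 we show that the second derivative of any smooth chart of $\U_\A/\U_\B$ gives a bounded bilinear map $\A\times\A\to\A/\B$, which we call a connection.

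Section 4 contains the main step. In the presence of a connection, the existence of central states passes from $\B$ to $\A$ (Theorem \ref{central}). The proof plays two facts about increasing sequences of pinching operators against each other. If $\A$ has no central state, a suitable sequence leaves no functional of a given separable set fixed. A connection, on the other hand, produces a fixed functional for every sequence, inside a separable set that can be named in advance.

In Section 5 we characterize the smoothable spaces $\U_\A/\U_\M$, where $\M$ is a von Neumann subalgebra and either $\A$ is injective or $\M$ is semifinite (Theorem \ref{main}). They are exactly the orbits $\{L_uEL_{u^*}\}$ of conditional expectations $E$ under left multiplication, that is, the analogues of the orbits of \cite{CD}. We also obtain separable Banach-Lie groups with homogeneous spaces that are not smoothable.

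Section 6 gives applications to orbits of operators and of representations. There we also show that Connes' theorem that amenable $C^*$-algebras are nuclear \cite{Co2} remains true if the first cohomology is replaced by the second.

\section{Preliminaries}

All $C^*$-algebras are unital. A \textit{pair} $\B\subseteq\A$ consists of a $C^*$-algebra and a $C^*$-subalgebra with the same unit, and $q:\A\to\A/\B$ denotes the quotient map of $\B$-bimodules. By a von Neumann subalgebra we mean such a subalgebra which is isomorphic to a von Neumann algebra. Conditional expectations are projections of norm one, and are not assumed to be normal. We write $M_{2^\infty}$ for the norm closure of $M_1\subseteq M_2\subseteq M_4\subseteq\cdots$, with unital inclusions.

\medskip

\noi\textbf{Submanifolds.} Differentiability is meant in the sense of Fr\'echet. A subset $\mathcal O$ of a real Banach space $Y$ is a \textit{quasi submanifold} if around each of its points $y$ there is a chart $(\mathcal W,\phi)$ of $Y$, with $\phi(y)=0$, which takes $\mathcal W\cap\mathcal O$ onto a neighborhood of $0$ in a closed subspace. It is a \textit{submanifold} if these subspaces can be chosen complemented. An immersion which is a homeomorphism onto its image, and whose differentials have bounded left inverses, has a submanifold as its image \cite{Bou}.

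\medskip

\noi\textbf{Pinching operators.} A \textit{partition} in a $C^*$-algebra $\C$ is a finite set $\PP$ of mutually orthogonal nonzero projections with sum $1$. On every $\C$-bimodule it defines the pinching operator
\[ P(\xi)=\sum_{p\in\PP}p\,\xi\, p . \]
We have $P(\xi)=\xi$ if and only if $\xi$ commutes with every $p\in\PP$, and
\begin{equation}\label{offdiag}
\xi-P(\xi)=\sum_{p\in\PP}p\,[p,\xi].
\end{equation}
A \textit{chain} is a sequence of partitions $(\PP_k)$, each of which refines the previous one. The corresponding pinching operators satisfy $P_kP_l=P_l$ for $l\geq k$.

\medskip

\noi\textbf{Functionals.} Let $\C\subseteq\A$ be a pair. A functional $\psi\in\A^*$ \textit{commutes} with $c$ if $\psi(cx)=\psi(xc)$ for all $x\in\A$. It is \textit{$\C$-central} if it commutes with every $c\in\C$. Suppose that $e\in\C$ is a projection, and that $v_1,\dots,v_n\in\C$ satisfy $v_i^*v_j=\delta_{ij}e$ and $\sum_i v_iv_i^*=1$. If $\psi$ is an $e\C e$-central state of $e\A e$, then
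\begin{equation}\label{amplify}
x\longmapsto \frac1n\sum_{i=1}^n\psi(v_i^*xv_i)
\end{equation}
is a $\C$-central state of $\A$.

We need three standard facts about the dual of a $C^*$-algebra.
\begin{itemize}
\item[(F1)] Every norm closed $\A$-sub-bimodule $V$ of $\A^*$ is the predual of $z\A^{**}$ for a central projection $z\in\A^{**}$ \cite[Section III.2]{Ta}.
\item[(F2)] The space $\A^*$ is weakly sequentially complete \cite[Section III.5]{Ta}. By the Orlicz-Pettis theorem, a series in $\A^*$ whose finite subsums are uniformly bounded therefore converges in norm.
\item[(F3)] Every bounded bilinear form $\varphi$ on $\A$ has a unique separately weak$^*$ continuous extension $\tilde\varphi$ to $\A^{**}$, and it has the same norm \cite{Ak, JKR}.
\end{itemize}
The \textit{slices} of $\varphi$ are the functionals $\varphi(x,\cdot)$ and $\varphi(\cdot,x)$, $x\in\A$.

\begin{lemma}\label{normalpart}
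Let $V$ be a closed $\A$-sub-bimodule of $\A^*$. There is a linear contraction $\varphi\mapsto\varphi^V$ of the space of bounded bilinear forms on $\A$ such that all slices of $\varphi^V$ lie in $V$, and $\varphi^V=\varphi$ whenever all slices of $\varphi$ lie in $V$.
\end{lemma}
\begin{proof}
Take $z$ as in (F1) and put $\varphi^V(x,y)=\tilde\varphi(zx,zy)$. Its slices are normal functionals supported by $z$. Suppose that the slices of $\varphi$ lie in $V$, and let $x\in\A$. Then $\tilde\varphi(zx,y)=\tilde\varphi(x,y)$ for $y\in\A$, and by continuity for $y\in\A^{**}$. Hence $\tilde\varphi(zx,zy)=\tilde\varphi(x,zy)=\varphi(x,y)$ for $y\in\A$.
\end{proof}

\noi\textbf{Injective algebras.} A von Neumann algebra $\M\subseteq B(\h)$ is \textit{injective} if it is the range of a conditional expectation on $B(\h)$. It is then the range of a conditional expectation on every $C^*$-algebra that contains it. Type I algebras are injective. Injectivity passes to commutants, corners, direct products, ranges of conditional expectations and crossed products by $\RR$. An injective algebra with separable predual is generated by an increasing sequence of finite dimensional subalgebras. For these facts see \cite{Co1} and \cite[Chapters XV, XVI]{Ta}. A $C^*$-algebra is nuclear if and only if its bidual is injective \cite{CE}.

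\section{Differential structure of $\U_\A/\U_\B$}

We first identify the tangent space of a smoothable coset space. Let $o$ be the coset of the identity.

\begin{lemma}\label{tangent}
Suppose that $\U_\A/\U_\B$ is smoothable, and let $\phi$ be a chart with values in a Banach space $Y$ such that $\phi(o)=0$. Then the differential $\delta:\A_{sh}\to Y$ at $1$ of the map $u\mapsto\phi(u\cdot o)$ is surjective, and its kernel is $\B_{sh}$.
\end{lemma}
\begin{proof}
For $v\in Y$ near $0$, let $\Xi(v):\A_{sh}\to Y$ be the differential at $x=0$ of the map $x\mapsto\phi(e^x\cdot\phi^{-1}(v))$. Thus $\Xi(0)=\delta$. Since the action is $C^2$, there is $K>0$ such that $\|\Xi(v)-\delta\|\leq K\|v\|$ on a neighborhood of $0$. Choose $0<\epsilon\leq 1/(4K)$ so small that the curve
\[ v(t)=\phi(e^{tx}\cdot o),\qquad 0\leq t\leq 1, \]
stays in this neighborhood whenever $\|x\|\leq\epsilon$. Fix such an $x$ and put $m=\max_t\|v(t)\|$. From $\dot v(t)=\Xi(v(t))x$ we get $\|v(t)-t\delta(x)\|\leq m/4$. Therefore
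\[ m\leq\|\delta(x)\|+m/4\leq\|v(1)\|+m/2 . \]
If $\delta(x)=0$, then $m=0$, so $e^{tx}\in\U_\B$ for $0\leq t\leq1$ and $x\in\B_{sh}$. Clearly $\delta$ vanishes on $\B_{sh}$, and so $\ker\delta=\B_{sh}$.

In general we have $m\leq2\|v(1)\|$, whence $\|v(1)-\delta(x)\|\leq\|v(1)\|/2$. The quotient map is open, so the points $v(1)$ obtained from $\|x\|\leq\epsilon$ cover a closed ball of some radius $r>0$ about $0$. By homogeneity, for every $v\in Y$ there is $x\in\A_{sh}$ with
\[ \|x\|\leq(\epsilon/r)\|v\|,\qquad \|v-\delta(x)\|\leq\|v\|/2 . \]
Iterating this approximation and summing the resulting series, we find that $\delta$ is onto.
\end{proof}

\noi A \textit{connection} for the pair $\B\subseteq\A$ is a bounded complex bilinear map $\nabla:\A\times\A\to\A/\B$ such that
\begin{equation}\label{connection}
\nabla(x,b)=0,\qquad \nabla(b,x)=q([b,x])\qquad(x\in\A,\ b\in\B).
\end{equation}
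In other words, it is a bounded linear extension to $\A$ of the isotropy representation of $\B$ on $\A/\B$. This is Nomizu's algebraic description of an invariant connection \cite{No}, with the invariance condition omitted.

\begin{lemma}\label{second}
Let $f$ be a $C^2$ map from a neighborhood of $1$ in $\U_\A$ into $\A/\B$. Suppose that $f(uv)=f(u)$ for $u\in\U_\A$ and $v\in\U_\B$ near $1$, and that $df_1(x)=q(x)$ for $x\in\A_{sh}$. Then the pair $\B\subseteq\A$ has a connection.
\end{lemma}
\begin{proof}
For $x,y\in\A_{sh}$ set
\[ \nabla(x,y)=\frac{\partial^2}{\partial s\,\partial t}\Big|_{s=t=0}f(e^{sx}e^{ty}). \]
This is a bounded real bilinear map, because $(x,y)\mapsto f(e^xe^y)$ is $C^2$. Let $b\in\B_{sh}$. Then $f(e^{sx}e^{tb})$ does not depend on $t$, so $\nabla(x,b)=0$. Also
\[ f(e^{sb}e^{tx})=f\big(\exp(t\,e^{sb}xe^{-sb})\big). \]
The derivative in $t$ at $0$ is $q(e^{sb}xe^{-sb})$, and the derivative of this in $s$ at $0$ is $q([b,x])$. Since $\A=\A_{sh}\oplus i\A_{sh}$, the complex bilinear extension of $\nabla$ is a connection.
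\end{proof}

\begin{proposition}\label{necessary}
If $\U_\A/\U_\B$ is smoothable, then the pair $\B\subseteq\A$ has a connection.
\end{proposition}
\begin{proof}
By Lemma \ref{tangent} and the open mapping theorem, there is a bounded real linear map $\rho:Y\to\A/\B$ with $\rho(\delta(x))=q(x)$ for $x\in\A_{sh}$. Apply Lemma \ref{second} to $f(u)=\rho(\phi(u\cdot o))$.
\end{proof}

\noi Connections pass to corners and to biduals. On a corner of size one half, the commutator in (\ref{connection}) can be replaced by a product.

\begin{lemma}\label{permanence}
Let $\nabla$ be a connection for $\B\subseteq\A$.
\begin{itemize}
\item[i)] For every nonzero projection $e\in\B$, the pair $e\B e\subseteq e\A e$ has a connection.
\item[ii)] The pair $\B^{**}\subseteq\A^{**}$ has a connection.
\item[iii)] Let $(e_{ij})_{i,j=1}^2$ be matrix units in $\B$ and $e=e_{11}$. There is a bounded bilinear map $\lambda:e\A e\times e\A e\to e\A e/e\B e$ such that
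\begin{equation}\label{onesided}
\lambda(x,b)=0,\qquad\lambda(b,x)=q(bx)\qquad(x\in e\A e,\ b\in e\B e).
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
For $i)$, compose $\nabla$ with the map $\A/\B\to e\A e/e\B e$ induced by $w\mapsto ewe$.

For $ii)$, take the Arens extension $\lim_\alpha\lim_\beta\nabla(x_\alpha,y_\beta)$, where $x_\alpha\to x$ and $y_\beta\to y$ are bounded nets in $\A$ and all limits are weak$^*$. It takes values in $(\A/\B)^{**}=\A^{**}/\B^{**}$. An element of $\B^{**}$ can be approximated from $\B$, and multiplication in $\A^{**}$ is separately weak$^*$ continuous. Hence (\ref{connection}) is preserved.

For $iii)$, let $\lambda(x,y)$ be the image of $\nabla(x,ye_{12})$ under the map induced by $w\mapsto ewe_{21}$. Then (\ref{onesided}) holds because $[b,xe_{12}]=bxe_{12}$ for $b\in e\B e$ and $x\in e\A e$.
\end{proof}

\noi In the opposite direction we have the following well known construction. We state it in a form that covers all the orbits considered below.

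\begin{proposition}\label{sufficient}
Let $E:\A\to\B$ be a conditional expectation. Then $\U_\A/\U_\B$ is a real analytic homogeneous space. Suppose in addition that $\U_\A$ has a real analytic isometric representation on a Banach space $Y$, that $y_0\in Y$ is fixed by $\U_\B$, and that there is a linear contraction $\Lambda:Y\to\A$ with
\[ \Lambda(u\cdot y_0)=uE(u^*)\qquad(u\in\U_\A). \]
Then $u\,\U_\B\mapsto u\cdot y_0$ is a homeomorphism onto a real analytic submanifold of $Y$.
\end{proposition}
\begin{proof}
The space $\A_{sh}\cap\ker E$ is a closed supplement of $\B_{sh}$, so the first assertion follows from \cite[Theorem 8.19]{Up}. For the second, note that
\[ \|u-E(u)\|=\|1-uE(u^*)\|\leq\|y_0-u\cdot y_0\|=:d. \]
If $d<1$, then $E(u)$ is invertible, and its unitary part $v\in\U_\B$ satisfies $\|u-v\|\leq2d$. Hence the map is injective and has a continuous inverse. Its differential at $o$, followed by $\Lambda$, sends $x+\B_{sh}$ to $x-E(x)$. So this differential has a bounded left inverse, and by equivariance the same holds at every point.
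\end{proof}

\section{Pinching operators and central states}

The first lemma is an adaptation of Popa's method for constructing abelian subalgebras by successive refinement \cite{Po}.

\begin{lemma}\label{chain}
Let $\C$ be a $C^*$-algebra containing $M_{2^\infty}$ unitally, and let $\C\to\N$ be a unital $*$-homomorphism into a von Neumann algebra with separable predual. Suppose that no normal state of $\N$ is $\C$-central. Then there is a chain $(\PP_k)$ in $\C$ such that no nonzero element of $\N_*$ commutes with all the projections of the chain.
\end{lemma}
\begin{proof}
The standard Hilbert space $L^2(\N)$ is separable and is a $\C$-bimodule, on which pinching operators act as orthogonal projections. Call a projection of $\C$ \textit{dyadic} if it is Murray-von Neumann equivalent in $\C$ to a minimal projection of one of the algebras $M_{2^k}$, $k\geq0$.

Let $p$ be dyadic. A unit vector $\eta=p\eta p$ commuting with $p\C p$ would define a normal $p\C p$-central state of $p\N p$, and (\ref{amplify}) would then give a normal $\C$-central state of $\N$. So there is no such vector. Consequently, for any $\eta=p\eta p$, the element of least norm in the closed convex hull of $\{u\eta u^*:u\in\U_{p\C p}\}$ is zero. This gives
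\begin{equation}\label{moved}
\|\eta\|\leq\sup_{u\in\U_{p\C p}}\|u\eta u^*-\eta\| .
\end{equation}

We claim that for $p$ dyadic and $0\neq\eta=p\eta p$, there are dyadic projections $p'$, $p''$ with sum $p$ such that
\begin{equation}\label{decrement}
\|p'\eta p'+p''\eta p''\|^2\leq\tfrac{35}{36}\|\eta\|^2 .
\end{equation}
Choose matrix units $(e_{ij})_{i,j=1}^2$ in $\C$ such that $e_{11}+e_{22}=p$ and $e_{11}$ is dyadic. Consider the symmetries of $p\C p$ given by
\[ s_0=e_{11}-e_{22},\qquad s_u=ue_{12}+e_{21}u^*\quad(u\in\U_{e_{11}\C e_{11}}). \]
For each of them the projections $(p\pm s)/2$ are dyadic. Indeed, the partial isometry $(u\pm e_{21})/\sqrt2$ has initial projection $e_{11}$ and final projection $(p\pm s_u)/2$.

Suppose that $\|s\eta s-\eta\|\leq\|\eta\|/3$ for all these symmetries, and write $\eta_{ij}=e_{ii}\eta e_{jj}$. Taking $s=s_0$ we obtain $\|\eta_{12}+\eta_{21}\|\leq\|\eta\|/6$. Conjugation by
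\[ s_us_{e_{11}}=u+e_{21}u^*e_{12} \]
moves $\eta$ by at most $2\|\eta\|/3$. The two summands run through the unitary groups of $e_{11}\C e_{11}$ and $e_{22}\C e_{22}$. Compressing and using (\ref{moved}), we get $\|\eta_{ii}\|\leq2\|\eta\|/3$ for $i=1,2$. Hence
\[ \|\eta\|^2\leq\Big(\frac49+\frac49+\frac1{36}\Big)\|\eta\|^2<\|\eta\|^2, \]
which is absurd. So one of the symmetries $s=p'-p''$ satisfies $\|s\eta s-\eta\|>\|\eta\|/3$. Now (\ref{decrement}) follows from
\[ \|p'\eta p'+p''\eta p''\|^2=\tfrac14\|\eta+s\eta s\|^2=\|\eta\|^2-\tfrac14\|\eta-s\eta s\|^2 . \]

Let $(\xi_k)$ be a sequence in which each element of a countable dense subset of $L^2(\N)$ occurs infinitely often. Start with $\PP_1=\{1\}$. Given a partition $\PP_k$ into dyadic projections, apply the claim to each nonzero vector $p\xi_kp$, $p\in\PP_k$. This yields a dyadic refinement $\PP_{k+1}$ with
\[ \|P_{k+1}(\xi_k)\|^2\leq\tfrac{35}{36}\|P_k(\xi_k)\|^2 . \]
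The projections $P_k$ decrease, so they tend to zero strongly on $L^2(\N)$.

Finally, let $\psi\in\N_*$ commute with all the projections of the chain. Then $\psi$ is invariant under conjugation by the unitaries in their linear span. By uniqueness of the polar decomposition so is $|\psi|$, and so is the vector $\xi$ of the positive cone of $L^2(\N)$ that represents $|\psi|$. Thus $\xi=P_k(\xi)\to0$, and $\psi=0$.
\end{proof}

\noi The second lemma extracts the diagonal part of a bilinear map with values in a commutative algebra. It is in the spirit of the atomic part of an operator on $L_1$ in Kalton's work \cite{Ka}. What matters for us is that the convergence is in norm.

\begin{lemma}\label{diagonal}
Let $(\PP_k)$ be a chain in a $C^*$-algebra $\A$, and let $\D$ be the linear span of its projections. Let $\Z$ be a commutative $C^*$-algebra with a state $\mu$, let $\iota:\D\to\Z$ be a unital $*$-homomorphism, and let $\gamma:\D\times\A\to\Z$ be a bounded bilinear map. Then the functionals
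\[ \psi_k(x)=\sum_{p\in\PP_k}\mu\big(\iota(p)\,\gamma(p,pxp)\big) \]
converge in the norm of $\A^*$.
\end{lemma}
\begin{proof}
Suppose first that $\mu$ is a character. For each $k$ there is exactly one $p_k\in\PP_k$ with $\mu(\iota(p_k))=1$, and the sequence $(p_k)$ decreases. Put $g_k=\mu(\gamma(p_k,\cdot))\in\A^*$, so that $\psi_k(x)=g_k(p_kxp_k)$. In particular $\|\psi_k\|\leq\|\gamma\|$. The projections $p_k-p_{k+1}$ are mutually orthogonal, so every finite subsum of $\sum_k(g_k-g_{k+1})$ has norm at most $\|\gamma\|$. By (F2), the sequence $(g_k)$ converges in norm to some $g\in\A^*$.

In the universal representation of $\A$ we can write $g(x)=\PI{x\zeta}{\zeta'}$, and the vectors $p_k\zeta$ and $p_k\zeta'$ converge in norm. Hence the functionals $g(p_k\,\cdot\,p_k)$ converge in norm. They differ from $\psi_k$ by at most $\|g_k-g\|$, so $(\psi_k)$ converges.

In general, regard $\mu$ as a probability measure on the spectrum of $\Z$, and let $\psi_k^t$ be the functionals associated with the character $t$. For each $x$ the function $t\mapsto\psi_k^t(x)$ is continuous, and its integral is $\psi_k(x)$. Thus $t\mapsto\|\psi_k^t-\psi_l^t\|$ is lower semicontinuous, and
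\[ \|\psi_k-\psi_l\|\leq\int\|\psi_k^t-\psi_l^t\|\,d\mu(t). \]
The integrand is bounded by $2\|\gamma\|$ and tends to zero pointwise as $k,l\to\infty$. By dominated convergence, $(\psi_k)$ is a Cauchy sequence.
\end{proof}

\noi We can now prove the result on which the rest of the paper depends.

\begin{theorem}\label{central}
Let $\B\subseteq\A$ be a pair with a connection, and let $\C\subseteq\B$ be a $C^*$-subalgebra containing $M_{2^\infty}$ unitally. If $\B$ has a $\C$-central state, then $\A$ has a $\C$-central state.
\end{theorem}
\begin{proof}
Let $e$ be a minimal projection of $M_2\subseteq M_{2^\infty}$. The corner $e\C e$ again contains $M_{2^\infty}$ unitally. A $\C$-central state of $\B$ takes the value $1/2$ at $e$, so it gives an $e\C e$-central state of $e\B e$. By (\ref{amplify}) it is enough to find an $e\C e$-central state of $e\A e$. We replace the three algebras by their corners. By Lemma \ref{permanence}~$iii)$, we then have a bounded bilinear map $\lambda:\A\times\A\to\A/\B$ with
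\[ \lambda(x,b)=0,\qquad\lambda(b,x)=q(bx)\qquad(x\in\A,\ b\in\B). \]
Let $\omega$ be a state of $\A$ whose restriction to $\B$ is $\C$-central. Suppose that $\A$ has no $\C$-central state.

\smallskip

\textit{Step 1: a separable set of functionals.} By weak$^*$ compactness, there are finitely many conditions $\psi(cx)=\psi(xc)$, with $c\in\C$ and $x\in\A$, that no state of $\A$ satisfies simultaneously. Since states extend, we can choose separable $C^*$-algebras $M_{2^\infty}\subseteq\C_0\subseteq\C$ and $\C_0\subseteq\A_0\subseteq\A$ such that $\A_0$ has no $\C_0$-central state.

Let $W\subseteq\A^*$ be the closed linear span of the functionals
\[ x\longmapsto\omega([c,c'xc'']),\qquad c,c',c''\in\C_0 . \]
They vanish on $\B$, so $W$ is a separable subspace of $(\A/\B)^*$. Let $V$ be the closed $\A_0$-sub-bimodule of $\A_0^*$ generated by $\omega|_{\A_0}$ and by the slices of the forms $(f\circ\lambda)|_{\A_0\times\A_0}$, $f\in W$. Then $V$ is separable.

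By (F1), $V$ is the predual of a von Neumann algebra $z\A_0^{**}$, which has no normal $\C_0$-central state. Lemma \ref{chain} provides a chain $(\PP_k)$ in $\C_0$ such that
\begin{equation}\label{nofixed}
\text{no nonzero element of $V$ commutes with all the projections of the chain.}
\end{equation}
Let $\D$ be the span of these projections. We shall contradict (\ref{nofixed}).

\smallskip

\textit{Step 2: lifting $\lambda$.} Let $\xi$ be the cyclic vector of the GNS representation of $(\A,\omega)$. Let $\K$ be the closure of $\D\xi$, and let $\iota:\A\to B(\K)$ be the compression of the representation to $\K$. The restriction of $\iota$ to $\D$ is a $*$-homomorphism, which makes $B(\K)$ a $\D$-bimodule, and $\iota$ is a $\D$-bimodule map. The von Neumann algebra $\Z=\iota(\D)''$ is commutative and has a cyclic vector. It is therefore maximal abelian, that is,
\[ \Z=\{\,T\in B(\K):P_k(T)=T\text{ for all }k\,\}. \]
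For $a,a'\in\D$ and $x\in\A$, formula (\ref{offdiag}) gives
\[ \PI{(1-P_k)(\iota(x))\,a\xi}{a'\xi}=\sum_{p\in\PP_k}\omega([p,a'^*pxa]). \]
As a function of $x$, this belongs to $W$. Hence $(1-P_k)\circ\iota$ vanishes on $\B$, and it induces a map $\iota_k:\A/\B\to B(\K)$ of norm at most $2$. Define
\[ \beta_k:\A_0\times\A_0\longrightarrow B(\K),\qquad\beta_k(x,y)=\iota_k(\lambda(x,y)). \]
By the choice of $V$ and the density of $\D\xi$, every coefficient $\PI{\beta_k(\cdot,\cdot)\zeta}{\zeta'}$, $\zeta,\zeta'\in\K$, has its slices in $V$. Moreover $\|\beta_k\|\leq2\|\lambda\|$, and $(1-P_k)\circ\beta_l=\beta_k$ for $l\geq k$.

Let $\beta_\infty$ be a cluster point of $(\beta_l)$ for pointwise convergence in the weak operator topology. Then $(1-P_k)\circ\beta_\infty=\beta_k$ for every $k$. The slices of its coefficients need not lie in $V$, so we apply Lemma \ref{normalpart}. Define a bounded bilinear map $\beta:\A_0\times\A_0\to B(\K)$ by
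\[ \PI{\beta(\cdot,\cdot)\zeta}{\zeta'}=\PI{\beta_\infty(\cdot,\cdot)\zeta}{\zeta'}^V\qquad(\zeta,\zeta'\in\K). \]
This operation on $B(\K)$-valued bilinear maps commutes with left and right multiplication by operators on $\K$, and it fixes each $\beta_k$. Therefore the coefficients of $\beta$ have their slices in $V$, and
\begin{equation}\label{lift}
(1-P_k)\circ\beta=\beta_k\qquad\text{for all }k.
\end{equation}

\smallskip

\textit{Step 3: the diagonal part.} For $a\in\D$ and $x\in\A_0$ put
\[ \gamma(a,x)=\iota(ax)-\beta(a,x)+\beta(x,a). \]
Since $a\in\B$, we have $\beta_k(a,x)=(1-P_k)(\iota(ax))$ and $\beta_k(x,a)=0$. By (\ref{lift}) it follows that $(1-P_k)(\gamma(a,x))=0$ for every $k$. Thus $\gamma$ takes its values in $\Z$. Note also that $\gamma(p,p)=\iota(p)$ for every projection $p\in\D$.

Apply Lemma \ref{diagonal} to $\gamma$ and to the vector state of $\Z$ defined by $\xi$. It shows that the functionals
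\[ \psi_k(x)=\sum_{p\in\PP_k}\PI{\gamma(p,pxp)\,\xi}{p\xi},\qquad x\in\A_0, \]
converge in norm to some $\psi\in\A_0^*$. Each $\psi_k$ belongs to the bimodule $V$, because $V$ contains $\omega|_{\A_0}$ and the slices of the coefficients of $\beta$. Each $\psi_k$ commutes with the projections of $\PP_1,\dots,\PP_k$. Finally,
\[ \psi_k(1)=\sum_{p\in\PP_k}\omega(p)=1 . \]
So $\psi$ lies in $V$, commutes with all the projections of the chain, and satisfies $\psi(1)=1$. This contradicts (\ref{nofixed}).
\end{proof}

\section{When is $\U_\A/\U_\M$ a manifold?}

The passage from central states to conditional expectations follows the lines of Connes' work on hypertraces \cite{Co1}.

\begin{lemma}\label{semifinite}
Let $\B\subseteq\A$ be a pair with a connection. Let $\Q$ be a semifinite von Neumann subalgebra of $\B$, and suppose that there is a conditional expectation $E_0:\B\to\Q$. Then there is a conditional expectation from $\A$ onto $\Q$.
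\end{lemma}
\begin{proof}
Assume first that $\Q$ is of type $\mathrm{II}_1$ and has a faithful normal tracial state $\tau$. Let $z$ be a nonzero projection in the center $Z$ of $\Q$. The pair $z\B z\subseteq z\A z$ has a connection, the algebra $z\Q$ contains $M_{2^\infty}$ unitally, and $\tau(z)^{-1}\tau\circ E_0$ is a $z\Q$-central state of $z\B z$. By Theorem \ref{central}, $z\A z$ has a $z\Q$-central state. Composing it with $x\mapsto zxz$, we obtain a $\Q$-central state of $\A$ which takes the value $1$ at $z$.

The restrictions to $Z$ of the $\Q$-central states of $\A$ form a weak$^*$ compact convex set $S$. If $\tau|_Z\notin S$, there are $h=h^*\in Z$ and $r\in\RR$ such that $\tau(h)>r>\sigma(h)$ for all $\sigma\in S$. The spectral projection $z$ of $h$ for $[r,\infty)$ is then nonzero, and an element $\sigma\in S$ with $\sigma(z)=1$ satisfies $\sigma(h)\geq r$. This is a contradiction.

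So some $\Q$-central state $\psi$ of $\A$ agrees with $\tau$ on $Z$. It agrees with $\tau$ on $\Q$, since a tracial state of $\Q$ is determined by its restriction to the center. For positive $x\in\A$ and positive $y\in\Q$ we have
\[ 0\leq\psi(xy)=\psi(y^{1/2}xy^{1/2})\leq\|x\|\,\tau(y). \]
Hence the formula $\tau(E(x)y)=\psi(xy)$, $y\in\Q$, defines a positive map $E:\A\to\Q$. It is the identity on $\Q$, so it is a conditional expectation.

In the general case, fix a faithful normal semifinite trace on $\Q$. The nonzero projections $e\in\Q$ of finite trace form an increasing net with supremum $1$. Split $e\Q e$ into its type I and type $\mathrm{II}_1$ summands, with units $e_1$ and $e_2$. There are conditional expectations $E_i:e_i\A e_i\to e_i\Q e_i$. For $i=1$ this holds by injectivity, and for $i=2$ by the first part of the proof and Lemma \ref{permanence}~$i)$. The maps
\[ F_e:\A\longrightarrow\Q,\qquad F_e(x)=E_1(e_1xe_1)+E_2(e_2xe_2), \]
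are contractions, and $F_e(x)=exe$ for $x\in\Q$. Any pointwise weak$^*$ cluster point of the net $(F_e)$ is a conditional expectation onto $\Q$.
\end{proof}

\noi For $u\in\A$, let $L_u$ be the operator of left multiplication by $u$ on $\A$. Given a conditional expectation $E$ on $\A$, we consider the orbit
\[ \U_\A(E)=\{\,L_uEL_{u^*}:u\in\U_\A\,\} \]
in the Banach space $B(\A)$ of bounded operators on $\A$. The following is our main theorem.

\begin{theorem}\label{main}
Let $\M$ be a von Neumann subalgebra of a $C^*$-algebra $\A$. Assume that $\A$ is an injective von Neumann algebra, for instance $B(\h)$, or that $\M$ is semifinite. The following are equivalent:
\begin{itemize}
\item[i)] $\U_\A/\U_\M$ is smoothable.
\item[ii)] The pair $\M\subseteq\A$ has a connection.
\item[iii)] There is a conditional expectation $E:\A\to\M$.
\item[iv)] $\U_\A/\U_\M$ is a real analytic homogeneous space.
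\end{itemize}
In this case $\U_\A(E)$ is a real analytic submanifold of $B(\A)$, and $u\,\U_\M\mapsto L_uEL_{u^*}$ is a homeomorphism onto it. If $\A$ is injective, the four conditions hold if and only if $\M$ is injective.
\end{theorem}
\begin{proof}
The implication $i)\Rightarrow ii)$ is Proposition \ref{necessary}, and $iv)\Rightarrow i)$ is trivial. Proposition \ref{sufficient} gives $iii)\Rightarrow iv)$. It also gives the assertion on $\U_\A(E)$, if we take $Y=B(\A)$, $y_0=E$ and $\Lambda(T)=T(1)$. When $\A$ is injective, $iii)$ is equivalent to the injectivity of $\M$.

It remains to prove $ii)\Rightarrow iii)$. If $\M$ is semifinite, this is Lemma \ref{semifinite} with $\Q=\B=\M$. Suppose that $\A$ is injective. We must show that $\M$ is injective. By Lemma \ref{permanence}~$i)$ we may treat the semifinite and the type III summands of $\M$ separately, and the first has just been dealt with.

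So let $\M$ be of type III. By Takesaki's structure theorem \cite[Section XII.1]{Ta}, $\M=\Q\rtimes\RR$, where $\Q$ is semifinite and is the fixed point algebra of the dual action. Averaging the dual action with an invariant mean on $\RR$ gives a conditional expectation $\M\to\Q$. By Lemma \ref{semifinite}, $\Q$ is the range of a conditional expectation on the injective algebra $\A$. Thus $\Q$ is injective, and so is the crossed product $\M$.
\end{proof}

\begin{corollary}\label{nuclear}
Let $\B\subseteq\A$ be a pair with $\A$ nuclear. If $\U_\A/\U_\B$ is smoothable, then $\B$ is nuclear.
\end{corollary}
\begin{proof}
By Proposition \ref{necessary} and Lemma \ref{permanence}~$ii)$, the pair $\B^{**}\subseteq\A^{**}$ has a connection. Since $\A^{**}$ is injective, Theorem \ref{main} shows that $\B^{**}$ is injective.
\end{proof}

\begin{example}
The Cuntz algebra $\A=\mathcal O_2$ is separable and nuclear, and it contains a non-nuclear unital subalgebra $\B$ \cite{Choi}. Then $\U_\B$ is a Lie subgroup of the separable Banach-Lie group $\U_\A$, and $\U_\A/\U_\B$ is not smoothable.
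\end{example}

\begin{remark}
Theorem \ref{main} does not cover a type III subalgebra of a non-injective algebra $\A$, and we do not know whether $i)$ implies $iii)$ in that case. Our argument also needs two derivatives, so it says nothing about structures of class $C^1$.
\end{remark}

\section{Application to orbits of operators and representations}

Let $a\in B(\h)$, and let $W^*(a)$ be the von Neumann algebra that it generates. The isotropy group of $a$ under conjugation is the unitary group of $W^*(a)'$. Since injectivity passes to commutants, Theorem \ref{main} gives the following.

\begin{corollary}\label{operator}
The orbit $\U(a)=\{uau^*:u\in\U\}$, with the quotient topology, is smoothable if and only if $W^*(a)$ is injective.
\end{corollary}

\begin{example}
The condition holds for all normal operators and for all compact operators. Now let $u_1$, $u_2$ be the generators of the free group $\mathbb F_2$ in its left regular representation. Write $u_j=e^{ih_j}$ with $h_j=h_j^*\in W^*(u_j)$, and put $a=h_1+ih_2$. Then $W^*(a)$ is the free group factor, which is not injective. So the unitary orbit of this single operator is not smoothable.
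\end{example}

\noi We turn to orbits with the topology of an ambient Banach space. Let $\pi:\fA\to B(\h)$ be a unital $*$-representation of a $C^*$-algebra, and consider
\[ \U(\pi)=\{\,u\pi(\cdot)u^*:u\in\U\,\}\subseteq B(\fA,B(\h)), \]
where $B(\fA,B(\h))$ is the space of bounded linear maps. Let $\Der(\pi)$ be the closed subspace of those maps $\delta$ which satisfy $\delta(ab)=\delta(a)\pi(b)+\pi(a)\delta(b)$. It contains the inner derivations $\delta_x=[x,\pi(\cdot)]$, $x\in B(\h)$. Christensen \cite{Ch1} proved that every element of $\Der(\pi)$ is inner if $\pi$ has a cyclic vector. In that case the open mapping theorem gives a bounded linear map
\begin{equation}\label{implement}
\rho_\pi:\Der(\pi)\longrightarrow B(\h)/\pi(\fA)',\qquad\rho_\pi(\delta_x)=q(x).
\end{equation}
We shall also use that $\pi(\fA)''$ is injective as soon as all the cyclic subrepresentations of $\pi$ generate injective algebras. Indeed, these algebras are isomorphic to direct summands of $\pi(\fA)''$ whose units have supremum $1$.

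The implication $iii)\Rightarrow ii)$ below goes back to \cite{ACS}. We include its short proof.

\begin{theorem}\label{representation}
Let $\pi$ be a unital $*$-representation of $\fA$ on a separable Hilbert space $\h$. The following are equivalent:
\begin{itemize}
\item[i)] $\U(\pi)$ is a quasi submanifold of class $C^2$ of $B(\fA,B(\h))$.
\item[ii)] $\U(\pi)$ is a real analytic submanifold of $B(\fA,B(\h))$.
\item[iii)] $\pi(\fA)''$ is injective.
\end{itemize}
\end{theorem}
\begin{proof}
Put $\M=\pi(\fA)'$. The implication $ii)\Rightarrow i)$ is trivial.

Assume $i)$. Take a $C^2$ chart $\phi$ at $\pi$, with $\phi(\pi)=0$, which maps the orbit locally onto a neighborhood of $0$ in a closed subspace $F$. Composing with $(d\phi_\pi)^{-1}$, we may assume that $d\phi_\pi$ is the identity. Every element of $F$ is then the velocity at $\pi$ of a curve of representations, so $F\subseteq\Der(\pi)$. Consequently
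\[ g(u)=\phi(u\pi(\cdot)u^*) \]
is a $C^2$ map from a neighborhood of $1$ in $\U$ into $\Der(\pi)$. It is constant on the cosets $u\,\U_\M$, and $dg_1(x)=\delta_x$.

Let $e\in\M$ be the projection onto a cyclic subspace, and let $\pi_e$ be the corresponding subrepresentation, whose commutant is $e\M e$. The compression $\delta\mapsto e\delta(\cdot)e$ maps $\Der(\pi)$ into $\Der(\pi_e)$. For unitaries $u$ of $B(e\h)$ near the identity, set
\[ f(u)=\rho_{\pi_e}\big(e\,g(u+1-e)(\cdot)\,e\big). \]
This map satisfies the hypotheses of Lemma \ref{second} for the pair $e\M e\subseteq B(e\h)$. By Theorem \ref{main}, $e\M e$ is injective, and so is its commutant $\pi_e(\fA)''$. As $e$ was arbitrary, $iii)$ holds.

Assume $iii)$, and let $\N_1\subseteq\N_2\subseteq\cdots$ be finite dimensional unital subalgebras generating $\pi(\fA)''$. The normal extension of $\pi$ to $\fA^{**}$ has a $*$-homomorphic right inverse $j:\pi(\fA)''\to\fA^{**}$. For $T\in B(\fA,B(\h))$, let $\tilde T:\fA^{**}\to B(\h)$ be its weak$^*$ continuous extension. Using Haar probability measures and weak$^*$ limits along a fixed free ultrafilter, define
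\[ E(x)=\lim_n\int_{\U_{\N_n}}vxv^*\,dv,\qquad\Lambda(T)=\lim_n\int_{\U_{\N_n}}\tilde T(j(v))\,v^*\,dv . \]
Then $E$ is a conditional expectation onto $\M$, the map $\Lambda$ is a contraction, and $\Lambda(u\pi(\cdot)u^*)=uE(u^*)$. Now $ii)$ follows from Proposition \ref{sufficient}.
\end{proof}

\begin{remark}
The universal hyperreflexivity estimate in the recent preprint \cite{OA} implies that the space of inner derivations is closed for every $\pi$. We have not used this result. Combined with it, Theorem \ref{representation} shows that in the non-injective case the orbit $\U(\pi)$ fails to be a quasi submanifold even though the spaces tangent to the action are closed. In the orbits of pinching operators on compact operators \cite{CD}, charts always exist and only the supplements may be missing.
\end{remark}

\noi The obstruction to smoothness has a counterpart in bounded Hochschild cohomology. Recall that $\fA$ is amenable if $H^1(\fA,X)=0$ for every dual Banach $\fA$-bimodule $X$, and that the higher groups with dual coefficients then vanish too \cite{Jo}. By theorems of Connes \cite{Co2} and Haagerup \cite{Ha}, a $C^*$-algebra is amenable if and only if it is nuclear. Our last result says that the weak homological bidimension of a unital $C^*$-algebra is never equal to one.

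\begin{theorem}
A unital $C^*$-algebra $\fA$ is nuclear if and only if $H^2(\fA,X)=0$ for every dual Banach $\fA$-bimodule $X$.
\end{theorem}
\begin{proof}
The condition is necessary by the results just quoted. Conversely, assume it, and let $\pi$ be a cyclic representation on a Hilbert space $\h$. Put $\M=\pi(\fA)'$ and $Y=B(\h)/\M$. Let $X$ be the space of bounded bilinear maps $Y\times Y\to B(\h)$, with $\fA$ acting on the values through $\pi$. It is a dual bimodule, its predual being the projective tensor product of $Y$, $Y$ and the trace class. Define a bounded bilinear map $c:\fA\times\fA\to X$ by
\[ c(a,b)(q(x),q(y))=\delta_x(a)\,\delta_y(b). \]
For fixed $x,y\in B(\h)$, the coboundary of the map $a\mapsto x\delta_y(a)$ is
\[ \pi(a)x\delta_y(b)-x\delta_y(ab)+x\delta_y(a)\pi(b)=-\delta_x(a)\delta_y(b). \]
It follows that $c$ is a cocycle. By hypothesis it is the coboundary of a bounded linear map $R:\fA\to X$. The same formula shows that
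\[ \Delta_{x,y}(a)=x\delta_y(a)+R(a)(q(x),q(y)) \]
defines an element of $\Der(\pi)$. For $m\in\M$ we have $\Delta_{x,m}=0$ and $\Delta_{m,y}=\delta_{my}$. With $\rho_\pi$ as in (\ref{implement}), the map
\[ \nabla(x,y)=\rho_\pi(\Delta_{x,y}+\Delta_{y,x})-q(yx) \]
is therefore a connection for $\M\subseteq B(\h)$. By Theorem \ref{main}, $\M$ is injective, and so is $\pi(\fA)''$. This holds for every cyclic representation. Hence $\fA^{**}$ is injective and $\fA$ is nuclear.
\end{proof}

\end{document}
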